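\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmalph}{Theorem}
\newtheorem{coralph}[thmalph]{Corollary}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb Z_{\geq0}}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathbb O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
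\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\sB}{\mathsf B}
\newcommand{\sM}{\mathsf M}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Dim}{Dim}

\begin{document}

\title[Degenerate principal series of split real groups]{On the reducibility of degenerate principal series of split real groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when a representation of a split real reductive group induced from a character of an arbitrary parabolic subgroup is irreducible. The only assumption is that the differential of the character is orthogonal to no root outside the Levi factor; the infinitesimal character may be singular. The representation is reducible exactly when a product of Tate $L$-factors, read off from the principal $\SL_2$ of the dual Levi subgroup, has a pole. For every maximal parabolic subgroup of every split simple group, this gives all points of reducibility apart from the centre of the unitary axis.
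\end{abstract}

\maketitle

\section*{Introduction}

A \emph{degenerate principal series} of a real reductive group $G$ consists of the representations induced from the characters of a parabolic subgroup $P=LN$. The first question about such a family is where it is reducible. When $N$ is abelian, this is usually answered by computing how the Lie algebra moves between $K$-types. Frahm, van Haastrecht, Weiske and Zhang~\cite{FHWZ26} carried out such a computation in the presence of multiplicities, for the Heisenberg parabolic subgroup of $G_{2(2)}$. For most parabolic subgroups no comparable description of the Lie algebra action is available.

This paper gives a closed reducibility criterion for all parabolic subgroups of all split real groups. Its proof requires no knowledge of the $K$-type decomposition.

\subsection*{Statement of the results}

Let $G$ be the group of real points of a split connected reductive group, $P=LN$ a parabolic subgroup, and $\chi:L\to\CC^\times$ a character with differential $\nu$. Put
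$$\pi_\chi=\Ind_P^G(\chi\otimes1)\qquad\text{(normalized induction)}.$$
We call $\chi$ \emph{relatively regular} if $\langle\nu,\beta^\vee\rangle\neq0$ for every root $\beta$ of $G$ that is not a root of $L$.

Let $L^\vee\subseteq G^\vee$ be the dual groups and $V_n$ the irreducible $n$-dimensional representation of $\SL_2$. Under the centre of $L^\vee$ and a principal $\SL_2$ of $L^\vee$ we have
$$\fg^\vee/\fl^\vee=\bigoplus_i\CC_{\beta_i^\vee}\otimes V_{n_i},$$
where the $\beta_i^\vee$ are coroots of $G$, determined modulo the coroot lattice of $L$. The characters $\chi_i=\chi\circ\beta_i^\vee$ of $\RR^\times$ are therefore well defined. We call $\chi$ \emph{critical} if
$$\chi_i(x)=|x|^{\frac{n_i+1}2}x^k\qquad\text{for some $i$ and some $k\in\NN$.}$$
The pairs $(\chi_i,n_i)$ and $(\chi_i^{-1},n_i)$ occur together. So $\chi$ is critical exactly when the product of Tate factors $\prod_iL(z+\frac{n_i-1}2,\chi_i)$ has a pole at $z=1$.

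\begin{thmalph}[see Theorems~\ref{thm:red} and \ref{thm:irr}]\label{thmA}
If $\chi$ is critical, then $\pi_\chi$ is reducible. If $\chi$ is relatively regular and not critical, then $\pi_\chi$ is irreducible.
\end{thmalph}

Suppose that the algebraic group is simple and simply connected and that $P$ is maximal, with fundamental weight $\omega$. The degenerate principal series then consists of the representations
$$\pi_{\varepsilon,t}=\Ind_P^G\big((\sgn^\varepsilon|\cdot|^t)\circ\omega\big)\qquad(\varepsilon\in\{0,1\},\ t\in\CC).$$
Grade the dual nilradical as $\fn^\vee=\bigoplus_{j\geq1}\fn_j^\vee$ by the level $j=\langle\omega,\beta^\vee\rangle$. Let $\Sigma$ be the multiset with one pair $(j,n)$ for each summand $V_n$ of $\fn_j^\vee$. It is listed for all types in Appendix~\ref{appendix}.

\begin{coralph}\label{corB}
For $t\neq0$, the representation $\pi_{\varepsilon,t}$ is reducible if and only if $t$ is real and
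$$j|t|-\tfrac{n+1}2\in\NN\cap(j\varepsilon+2\ZZ)\qquad\text{for some }(j,n)\in\Sigma.$$
\end{coralph}

For the Heisenberg parabolic subgroup of $G_{2(2)}$ we have $\Sigma=\{(1,2),(2,1),(3,2)\}$, and $s=t+\frac32$ gives the points found in \cite[Theorem A]{FHWZ26}. For the maximal parabolic subgroup of $E_{8(8)}$ with $\dim N=106$ and for $t\neq0$, the spherical representation $\pi_{0,t}$ is reducible exactly when $t$ or $-t$ lies in
$$(\tfrac12+\tfrac13\NN)\cup(\tfrac12+\tfrac14\NN)\cup(\tfrac3{10}+\tfrac15\NN).$$

Each summand of $\fg^\vee/\fl^\vee$ comes from a Levi subgroup in which $L$ is maximal. Theorem~\ref{thmA} thus also gives a reduction to corank one.

\begin{coralph}
For relatively regular $\chi$, the representation $\pi_\chi$ is irreducible if and only if $\chi$ induces irreducibly to every Levi subgroup of $G$ that contains $L$ as a maximal Levi subgroup.
\end{coralph}

Relative regularity cannot be dropped, as the sign character for $\SL(2,\RR)$ shows. We do not settle the non-critical characters that fail to be relatively regular. For a maximal parabolic subgroup this leaves the single value $t=0$.

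\subsection*{Method of proof}

Reducibility comes from the Knapp--Stein operator. The order of its pole is monotone under integral shifts of the parameter. At a critical parameter the order of the pole on a lowest $K$-type violates this monotonicity, so the leading coefficient has a kernel. Two families of parameters in $E_8$ need a separate argument.

For irreducibility we first use Vogan duality to make the infinitesimal character integral. We then prove that $\pi_\chi$ has only scalar endomorphisms (Proposition~\ref{prop:end}), by localizing a generalized Verma module. It remains to show that $\pi_\chi$ is semisimple. Vogan duality expresses its weight filtration through exponential sums on the flag variety of $G^\vee$ over a finite field. If $\chi$ is not critical, these sums satisfy a symmetry which forces all composition factors to have the same average weight (Proposition~\ref{prop:mean}). The factors of highest weight occur only once, so the filtration has a single layer.

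\subsection*{Other related works}

For minimal parabolic subgroups Theorem~\ref{thmA} is the parity condition of Speh and Vogan~\cite{SV80}. Series with abelian $N$ are treated in \cite{HL99,HT93,KR90,Sah95,Zha95}, and series of split groups with $N$ a Heisenberg group in \cite{FHWZ26,vH26,Zha23}. C.~Jantzen~\cite{Jan98} gave an irreducibility test for split real and $p$-adic groups. It is explicit when the corresponding character of the torus has trivial stabilizer in the Weyl group, which is a much stronger condition than relative regularity. Any single parameter can in principle be decided by the algorithm of Lusztig and Vogan~\cite{LV83}.

The form of our criterion is suggested by the $p$-adic theory. There the Aubert involution relates degenerate principal series to generic standard modules, whose reducibility is governed by $L$-factors~\cite{CS98}; see \cite{HS22} and its references for the $p$-adic points of reducibility. The principal $\SL_2$ was used to normalize intertwining operators by Braverman and Kazhdan~\cite{BK02}, and the poles of these operators are studied in \cite{GHL21,Hsu21}.

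Two of our arguments adapt known ideas. Lemma~\ref{lem:ideal} follows Losev's treatment of quantized orbit covers~\cite[Section 5]{Los22}. Lemma~\ref{lem:exchange} is a variant of root exchange, organized as in the work of Gomez, Gourevitch and Sahi~\cite{GGS17}.

\section{Preliminaries}

We fix notation and restate criticality in terms of a symmetric pair in the dual group.

\subsection{Groups and induced representations}

Gothic letters denote complex Lie algebras, and $\Dim$ denotes Gelfand--Kirillov dimension. Choose a split maximal torus $T\subseteq L$, a Borel subgroup $B$ with $T\subseteq B\subseteq P$, and a maximal compact subgroup $K$ whose Cartan involution inverts $T$. Let $\overline P=L\overline N$ and $\overline B$ be the opposite subgroups, and write $\rho=\rho_L+\rho_\fn$.

We denote the Harish-Chandra module of $\pi_\chi$ by $I_P(\chi)$. Its composition factors depend only on $(L,\chi)$, and its contragredient is $I_P(\chi^{-1})$. Put
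$$\mu=\chi|_T\cdot\delta_{B\cap L}^{1/2},\qquad\lambda=d\mu=\nu+\rho_L.$$
Then $I_P(\chi)$ is a quotient of $I_B(\mu)$, $I_{\overline P}(\chi)$ is a submodule of $I_{\overline B}(\mu)$, and the infinitesimal character is $\lambda$. We call $\lambda$ \emph{integral} if $\langle\lambda,\beta^\vee\rangle\in\ZZ$ for all roots $\beta$.

\subsection{The dual symmetric pair}\label{sec:dualpair}

Define $y$ in the dual torus $T^\vee$ by
$$a(y)=e^{\pi i\langle\lambda,a\rangle}\mu(a(-1))\qquad(a\in X_*(T)=X^*(T^\vee)).$$
It does not change when $\mu$ is multiplied by an algebraic character. Let $H$ be the identity component of the centralizer of $y^2$ in $G^\vee$. Its roots are the coroots that are integral on $\lambda$, so $L^\vee$ is a Levi subgroup of $H$. The map $\vartheta=\Ad(y)$ is an involution of $H$. Let $K^\vee$ be its fixed group and $\fh=\fk^\vee\oplus\fs$ its eigenspace decomposition.

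Let $e$ be a sum of nonzero root vectors for the simple roots of $L^\vee$. Then $e\in\fs$ and $[\lambda,e]=e$. Write $\fh_{<0}$ for the sum of the negative eigenspaces of $\ad\lambda$ on $\fh$.

\begin{lemma}\label{lem:inj}
The character $\chi$ is not critical if and only if $\ad e$ is injective on $\fs\cap\fh_{<0}$.
\end{lemma}

\begin{proof}
The kernel of $\ad e$ on $\fg^\vee$ is spanned by highest weight vectors for the principal $\SL_2$, which we can take to be eigenvectors of $\lambda$ and $y$. Those in $\fl^\vee$ have non-negative $\lambda$-eigenvalue. The highest weight vector of $V_{n_i}$ is a combination of root vectors for coroots $\beta^\vee$ with $\mu\circ\beta^\vee=\chi_i|\cdot|^{(n_i-1)/2}$. Write this character as $\sgn^\epsilon|\cdot|^z$. The vector lies in $\fs\cap\fh_{<0}$ exactly when $z$ is a negative integer and $z+\epsilon$ is odd. This means that $\chi_i^{-1}(x)=|x|^{(n_i+1)/2}x^k$ with $k=-z-1\in\NN$.
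\end{proof}

\section{Knapp--Stein intertwining operators}

In this section we show that critical characters induce reducibly.

\subsection{Orders of poles}

Let $G$ and $P$ be as in Corollary~\ref{corB}. For a character $\eta$ of $\RR^\times$ put $I(\eta)=I_P(\eta\circ\omega)$, and write $x$ for the identity character of $\RR^\times$. The integrals
$$A(\eta)f(g)=\int_{\overline N}f(g\overline n)\,d\overline n$$
continue to a meromorphic family of intertwining operators. Let $p(\eta)$ be the order of the pole of $A(\eta|\cdot|^z)$ at $z=0$. Counting with multiplicity, put
\begin{align*}
a(\eta)&=\#\{(j,n)\in\Sigma:\eta^j=|x|^{\frac{n-1}2}x^{k+1}\text{ for some }k\in\NN\},\\
b(\eta)&=\#\{(j,n)\in\Sigma:\eta^{-j}=|x|^{\frac{n+1}2}x^k\text{ for some }k\in\NN\}.
\end{align*}

We use a fine $K$-type $\tau$ of $I_B(\mu)$, see \cite[Section 4.3]{Vog81}. It is a lowest $K$-type, it has multiplicity one, and the circle subgroup attached to any root acts on it with weights in $\{0,\pm1\}$. Consider the line in $\tau$ on which $T\cap K$ acts by $\mu$. For a root of $L$ the circle acts on this line through even weights, hence trivially. So $K\cap L$ acts on the line by $\eta\circ\omega$, and $\tau$ occurs in $I(\eta)$.

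\begin{lemma}\label{lem:mono}
If the leading Laurent coefficient of $A(\eta|\cdot|^z)$ at $z=0$ is injective, then
$$a(\eta x^k)+b(\eta x^k)\geq a(\eta)+b(\eta)\qquad\text{for all }k\in\NN.$$
\end{lemma}

\begin{proof}
There is a matrix coefficient $h$ of the representation of highest weight $\omega$ with $h(gp)=\omega(p)h(g)$ for $p\in P$ and $h|_{\overline N}=1$. If $f_z\in I(\eta x|\cdot|^z)$ is a holomorphic family, then so is $hf_z\in I(\eta|\cdot|^z)$, and the two families have the same integral over $\overline N$. Hence $p(\eta)\geq p(\eta x)$.

Embed $I(\eta)$ in $I_B(\mu')$, where $\mu'=(\eta\circ\omega)\delta_{B\cap L}^{-1/2}$. Then $A(\eta)$ factors into rank one integrals, one for each root $\beta$ in $\fn$. On $\tau$ these act by nonzero constant multiples of $L(0,\mu'\circ\beta^\vee)/L(1,\mu'\circ\beta^\vee)$. The product telescopes along each $V_n$, so $A(\eta)$ acts on $\tau$ by a nonzero constant times
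$$\prod_{(j,n)\in\Sigma}\frac{L(-\frac{n-1}2,\eta^j)}{L(\frac{n+1}2,\eta^j)}.$$
The factor $L(z,\eta)$ has no zeros, and it has a simple pole exactly when $\eta|x|^z=x^{-k}$ with $k\in\NN$. The pole order of the product is therefore $p_\tau(\eta)=c-a(\eta)-b(\eta)$, where $c$ counts the pairs with $\eta^j\in|x|^{(n-1)/2}x^\ZZ$. The number $c$ is the same for $\eta$ and $\eta x$.

Always $p\geq p_\tau$, and the hypothesis gives $p(\eta)=p_\tau(\eta)$. Thus $p_\tau(\eta)\geq p(\eta x^k)\geq p_\tau(\eta x^k)$.
\end{proof}

\subsection{Reducibility}

\begin{theorem}\label{thm:red}
For arbitrary $G$ and $P$, if $\chi$ is critical then $\pi_\chi$ is reducible.
\end{theorem}

\begin{proof}
Suppose the $i$-th summand makes $\chi$ critical. By induction in stages we may replace $G$ by the Levi subgroup whose roots lie in the span of $\beta_i$ and the roots of $L$. So assume that $P$ is maximal. Pull $I_P(\chi)$ back to the simply connected cover of the one simple factor of $G$ not contained in $L$. This gives a module $I(\eta)$ with the same Knapp--Stein operators. It suffices to show that the leading coefficient has a kernel, or that some composition factor has $\Dim<\dim N$. Either property excludes irreducibility under $G$.

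Passing to the contragredient if necessary, we have $b(\eta)>0$. Then $|\eta|=|\cdot|^t$ with $t<0$, and $a(\eta)=0$. Assume that the leading coefficient is injective. Choose $k\geq0$ such that $\eta'=\eta x^k$ has exponent $t'\in(-\frac12,\frac12]$. Lemma~\ref{lem:mono} gives
\begin{equation}\label{eq:ab}
a(\eta')+b(\eta')\geq b(\eta)>0.
\end{equation}
Every pair counted on the left satisfies $2j|t'|\geq n+1$.

Suppose first that $t'=\frac12$. Then $b(\eta')=0$ and $k\geq1$, so $b(\eta)\geq b(\eta'x^{-1})$. Since $(\eta'x^{-1})^{-1}=\eta'\sgn$, a pair with $j$ odd is counted by $b(\eta'x^{-1})$ if and only if it is counted by $a(\eta')$. A pair with $j$ even can be counted by either number only if $j=n+1$, by Lemma~\ref{lem:table}(1). Every such pair is counted by $b(\eta'x^{-1})$ and not by $a(\eta')$. At least one such pair exists, by \eqref{eq:ab} and Lemma~\ref{lem:table}(2). Hence $b(\eta)>a(\eta')$, contradicting \eqref{eq:ab}.

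Therefore $|t'|<\frac12$. By Lemma~\ref{lem:table}(1), $G$ has type $E_8$, $L$ has type $A_4+A_2+A_1$, and the pair counted in \eqref{eq:ab} is $(5,2)$. So $\eta'^5$ is $|x|^{-3/2}$ or $|x|^{1/2}x$, and in the second case $k\geq1$. In both cases $\eta^{-5}\in|x|^{3/2}x^{\NN}$.

Let $\mu$ be attached to $\eta^{-1}\circ\omega$. Let $\beta$ be the root of level $5$ that is highest for the factor $A_1$ and lowest for the factor $A_2$. Then $\langle\rho_L,\beta^\vee\rangle=-\frac12$, so $\mu\circ\beta^\vee\in|x|x^{\NN}$. Together with the simple roots of $A_4+A_2$, the root $\beta$ forms a basis for a Levi subgroup $L'$ of type $A_4+A_3$. We have $\mu\circ\alpha^\vee\in|x|x^{\NN}$ for every $\alpha$ in this basis, so the principal series of $L'$ attached to $\mu$ has a finite-dimensional Langlands quotient. This quotient contains the fine types for $L'$, so the representation of $G$ induced from it contains $\tau$. The composition factor of $I_B(\mu)$ containing $\tau$ thus has $\Dim\leq104$. It is a factor of $I(\eta^{-1})$, whereas $\dim N=106$.
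\end{proof}

\section{Reduction to integral infinitesimal character}

We locate $\pi_\chi$ in a Hecke module and show that its length depends only on the dual block. Here $G$, $P$ and $\chi$ are arbitrary.

\subsection{Localization and Vogan duality}

Let $X=G_\CC/\overline P_\CC$, with base point $o$, and let $\iota:O\to X$ be the inclusion of the $K_\CC$-orbit of $o$. This orbit is open, and it is affine because the stabilizer is reductive. The character $\chi$ defines a sheaf $\cD$ of twisted differential operators on $X$ and an equivariant $\cD|_O$-module $\cL$ of rank one with
$$\Gamma(\iota_*\cL)=I_{\overline P}(\chi).$$
For an algebraic character $\xi$ of $L$, write $\cF(\xi)$ for the twist of a sheaf $\cF$ by the associated line bundle. Thus $\Gamma(\iota_*\cL(\xi))=I_{\overline P}(\chi\xi)$.

Fix $\xi$ with $\operatorname{Re}(\lambda+\xi)$ strictly dominant. By \cite{BB81}, the irreducible modules of infinitesimal character $\lambda+\xi$ are indexed by parameters $\gamma$. A parameter is a $K_\CC$-orbit on the full flag variety together with an irreducible equivariant twisted local system. The orbit determines an involution $\theta_\gamma$ of $\mathfrak t^*$. It is open if and only if $\theta_\gamma=-1$, and it lies over $O$ if and only if $-\theta_\gamma$ belongs to the Weyl group $W_L$. Let $\gamma_0$ be the parameter of $I_{\overline B}(\mu\xi)$, and let $\sB$ be its block.

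Put $q=v^2$. The free $\ZZ[v^{\pm1}]$-module $\sM$ on $\sB$ is a module over the Hecke algebra of the Weyl group $W_H$, with generators $T_s$ \cite{LV83,Vog82}. The element $\gamma$ stands for the extension by zero of the local system. We write $C_\gamma$ for the self-dual class of the corresponding simple perverse sheaf. At $v=1$ the module $\sM$ is the Grothendieck group of the block, the $C_\gamma$ are the irreducible modules, and $s\mapsto-T_s$ is the coherent continuation action.

Let $B^\vee\subseteq H$ be the Borel subgroup given by the positive coroots, and let $z_0$ be the base point of $\cB=H/B^\vee$. We use Vogan duality in the following form.

\begin{theorem}[{\cite[Theorem 13.13]{Vog82}, \cite[Theorem 1.24 and Chapters 6, 15--17]{ABV92}}]\label{thm:vogan}
Let $\gamma_0^\vee$ be the trivial local system on $K^\vee z_0$. Let $\sB^\vee$ be its block of $K^\vee$-equivariant local systems on orbits in $\cB$, and let $\sM^\vee$ be the Hecke module of this block. Then $\gamma_0\mapsto\gamma_0^\vee$ extends to a bijection $\sB\to\sB^\vee$ with $\theta_{\gamma^\vee}=-\theta_\gamma$, and there is a perfect pairing of $\sM$ with $\sM^\vee$ such that:
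\begin{enumerate}
\item the bases $(\gamma)$ and $(\gamma^\vee)$ are dual, up to signs and a power of $v$;
\item the basis $(C_\gamma)$ is dual to the self-dual Kazhdan--Lusztig basis $(C_{\gamma^\vee})$;
\item the adjoint of $T_s$ is $q-1-T_s$.
\end{enumerate}
\end{theorem}

Let $Q\subseteq H$ be the parabolic subgroup whose roots are non-negative on $\lambda$, and let $z_\lambda$ be the base point of $H/Q$. Let $w\in W_H$ be the shortest element with $w^{-1}\lambda$ dominant for $H$. There is an equivariant projection $\cB\to H/Q$ sending $wz_0$ to $z_\lambda$. Let $\sB_\lambda$ be the set of $\gamma$ for which $C_{\gamma^\vee}$ is pulled back from $H/Q$. Equivalently, the $\tau$-invariant of $\gamma$ contains no simple root that is singular for $w^{-1}\lambda$.

For a class $f$ at $v=1$, let $\Theta(f)$ be the value at $\lambda$ of the coherent family through $f$. By the translation principle \cite[Chapter 7]{Vog81} and Theorem~\ref{thm:vogan},
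\begin{equation}\label{eq:coh}
\Theta(f)=\sum_{\gamma\in\sB_\lambda}\langle w^{-1}f,C_{\gamma^\vee}\rangle[\pi_\gamma]=\sum_{\gamma\in\sB_\lambda}\langle f,T_wC_{\gamma^\vee}\rangle[\pi_\gamma],
\end{equation}
where the $\pi_\gamma$ are irreducible and pairwise inequivalent. If $f$ is the class of the pull-back of $\cF(\xi)$ for a $\cD$-module $\cF$ on $X$, then $\Theta(f)=\sum_i(-1)^i[H^i(X,\cF)]$.

\subsection{The class of the degenerate principal series}

Let $m$ be the class of the pull-back of $\iota_!\cL(\xi)$, scaled so that $C_{\gamma_0}$ has coefficient $1$. For integral $\lambda$ we take this class in $\sM$, and otherwise we use it only at $v=1$. At $v=1$ it agrees with the class obtained from $\iota_*\cL(\xi)$, so $\Theta(m)=[I_{\overline P}(\chi)]$.

\begin{lemma}\label{lem:char}
Specialize $v$ to a positive real number, equal to $1$ if $\lambda$ is not integral. The complex multiples of $m$ are exactly the elements $f=\sum_\gamma f_\gamma\gamma$ such that:
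\begin{enumerate}
\item[(a)] $T_sf=qf$ for all simple reflections $s\in W_L$;
\item[(b)] $f_\gamma=0$ unless $-\theta_\gamma\in W_L$;
\item[(c)] $f_\gamma=0$ if $\theta_\gamma=-1$ and $\gamma\neq\gamma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $m$ has these properties. Conversely, the image of $T_s+1$ is spanned by the $C_\gamma$ with $s$ in the $\tau$-invariant. So (a) says that $f$ is a combination of simple sheaves pulled back from $X$. It is then also a combination of pull-backs of extensions by zero of local systems on orbits in $X$. The coefficient of such a pull-back can be read off on the dense orbit of its support. By (b) only $O$ contributes, and by (c) only $\cL$ does.
\end{proof}

Let $G'$ be the split real group whose dual group is $H$. It contains $L$ as a Levi subgroup, and $\lambda$ is integral for $G'$.

\begin{proposition}\label{prop:integral}
The representations of $G$ and $G'$ induced from $\chi$ have the same length. If $\chi$ is relatively regular and not critical for $G$, then the same holds for $G'$.
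\end{proposition}

\begin{proof}
The two groups give the same $H$, $K^\vee$, $z_0$, $Q$ and $w$. By Theorem~\ref{thm:vogan} and Lemma~\ref{lem:char}, they give the same functional $\langle m,\cdot\rangle$ on $\sM^\vee$ at $v=1$. The first claim now follows from \eqref{eq:coh}. The second holds because $\fh/\fl^\vee$ is a summand of $\fg^\vee/\fl^\vee$.
\end{proof}

\section{The action of differential operators}\label{sec:D}

We show that $\pi_\chi$ has only scalar endomorphisms and that its irreducible quotients occur in it only once. From here until Theorem~\ref{thm:irr} we assume:
\begin{itemize}
\item[$(*)$] $G_\CC$ is simple and simply connected, $\lambda$ is integral, $\langle\nu,\beta^\vee\rangle>0$ for all roots $\beta$ in $\fn$, and $\chi$ is not critical.
\end{itemize}
Put $I=I_{\overline P}(\chi)$, $d=\dim X$ and $D=\Gamma(\cD)$. Let $U\subseteq D$ be the image of $U(\fg)$. Let $\Delta$ be the simple $\cD$-module supported at $o$. Its space of sections is the generalized Verma module $M=U(\fg)\otimes_{U(\overline{\mathfrak p})}\CC_{\nu+\rho_\fn}$.

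\subsection{Global sections}

The weight $\lambda$ need not be dominant, so $\Gamma$ may kill some $\cD$-modules, and $U$ may be smaller than $D$. The following standard properties remain true.

\begin{lemma}\label{lem:exact}
The functor $\Gamma$ is exact on $\cD$-modules, and the higher cohomology vanishes. The $U$-module $M$ is simple and faithful. Every nonzero quotient of $I$ is a faithful $U$-module.
\end{lemma}

\begin{proof}
If $\kappa\neq0$ is a sum of positive roots and is dominant for $L$, then
\begin{equation}\label{eq:casimir}
|\lambda+\kappa|^2-|\lambda|^2=2\langle\nu,\kappa\rangle+2\langle\rho_L,\kappa\rangle+|\kappa|^2>0.
\end{equation}
Let $\cF$ be a $\cD$-module, $\xi$ a dominant algebraic character of $L$, and $F$ the irreducible representation of highest weight $\xi$. The cokernel of $\cF\to\cF(\xi)\otimes F^*$ is filtered by sheaves with infinitesimal characters $\lambda+\kappa$, with $\kappa$ as above. So the Casimir operator splits this map, and the argument of \cite{BB81} gives the vanishing of higher cohomology.

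A proper nonzero submodule of $M$ would contain an $\overline\fn$-invariant $L$-type of highest weight $\nu+\rho_\fn+\kappa$, which \eqref{eq:casimir} forbids. The module $M$ is faithful because the ring of differential operators on an affine neighbourhood of $o$ is simple.

Let $E$ be a nonzero quotient of $I$. Evaluation at the identity is nonzero on the contragredient $E^\vee\subseteq I_{\overline P}(\chi^{-1})$. It defines an embedding of $M$ into the full dual of $E^\vee$, and this dual has the same annihilator as $E$.
\end{proof}

By exactness, $\Gamma$ sends a simple $\cD$-module to a simple $D$-module or to zero, and a nonzero image determines the $\cD$-module.

The moment map of $T^*X$ restricts to a finite covering $\widetilde\OO\to\OO$ from the open orbit onto the Richardson orbit. The algebra $D$ is a domain, it is finite over $U$ on both sides, and $\gr D=\CC[T^*X]=\CC[\widetilde\OO]$; see \cite{BoB82}. In particular $\Dim U=2d$.

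\begin{lemma}\label{lem:galois}
The covering $\widetilde\OO\to\OO$ is Galois.
\end{lemma}

\begin{proof}
The covering is equivariant for the adjoint group. So it suffices to show that the component group of a stabilizer in the adjoint group is abelian. Otherwise Lemma~\ref{lem:nonab} gives a Levi subgroup, containing $L$ as a maximal Levi subgroup, whose multiset $\Sigma$ contains $(2,1)$ and a pair $(1,n)$ with $n$ even. Integrality of $\lambda$ at level $1$ forces the exponent $t$ of the corresponding character $\eta$ to lie in $\frac12+\ZZ$. Then $\eta^2$ or $\eta^{-2}$ equals $|x|x^k$ with $k\geq0$ even. So $\chi$ is critical, contrary to $(*)$.
\end{proof}

We need Losev's classification \cite[Theorem 3.4, Section 3.7, Proposition 4.7]{Los22}. It gives a normal subgroup $W'$ of $W(L)=N_{G_\CC}(L_\CC)/L_\CC$ with the following properties. The filtered quantizations of $\CC[\widetilde\OO]$ are classified by $(\fl/[\fl,\fl])^*/W'$, and $D$ corresponds to $\nu$. The group of deck transformations of $\widetilde\OO\to\OO$ is $W(L)/W'$, and it acts on the parameters of quantizations in the natural way.

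\begin{lemma}\label{lem:ideal}
The algebra $U$ contains a nonzero two-sided ideal $\cI$ of $D$.
\end{lemma}

\begin{proof}
Give $U$ the filtration induced from $D$. Over $\OO$, the invariant subalgebra $\gr U\subseteq\gr D$ defines an intermediate covering $\widetilde\OO\to\OO'\to\OO$. We claim that $\OO'=\widetilde\OO$. If not, Lemma~\ref{lem:galois} gives a deck transformation $\sigma\neq1$ of $\widetilde\OO$ over $\OO'$.

Localize the completed Rees algebras of $U\subseteq D$ on an affine open subset of $\OO$. We obtain flat deformations over $\CC[[\hbar]]$ of an \'etale extension $A'\subseteq A$ of smooth algebras. Lift $\sigma$ order by order to an automorphism that fixes the deformation of $A'$. At each step the obstruction is a Hochschild $2$-cocycle of $A$ that vanishes on $A'$. Restriction $HH^i(A,A)\to HH^i(A',A)$ is bijective, by the Hochschild--Kostant--Rosenberg theorem. The cases $i=2$ and $i=1$ show that the lift exists and is unique.

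By uniqueness, the local lifts glue and commute with dilations. Since $\gr D=\CC[\widetilde\OO]$, taking sections over $\OO$ gives a filtered automorphism of $D$ that induces $\sigma$. By Losev's classification, a nontrivial element of $W(L)$ then fixes $\nu$. This is impossible, since the stabilizer of $\nu$ in the Weyl group is $W_L$. The claim follows.

Hence $\Dim(D/U)<2d$. The bimodule $D/U$ is finitely generated on each side, so its left and right annihilators $\cI_1,\cI_2\subseteq U$ are nonzero. Take $\cI=D\cI_2\cI_1D$.
\end{proof}

We record three consequences. A $D$-module is faithful if and only if it is faithful over $U$, because $\cI\cI'\neq0$ for every nonzero ideal $\cI'$ of $D$. A faithful simple $D$-module $E$ is simple over $U$, because $\cI u=E$ for every nonzero $u\in E$. Finally, a $U$-linear map between two such modules is $D$-linear, because $E=\cI E$.

\subsection{Multiplicity one}

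\begin{proposition}\label{prop:mult}
A faithful simple $U$-module occurs at most once as a composition factor of $I$.
\end{proposition}

\begin{proof}
By the preceding remarks, such a factor equals $\Gamma(\cS)$ for a unique simple $\cD$-module $\cS$, and its multiplicity in $I$ is that of $\cS$ in $\iota_*\cL$. The Gabber--Joseph inequality \cite[Theorem 9.11]{KL00} gives $\Dim\Gamma(\cS)\geq\frac12\Dim U=d$. Every nilpotent orbit meets $\fk^\perp$ in at most half its dimension. So the moment image of the characteristic variety of $\cS$ is not contained in the boundary of $\OO$, and this variety meets $\widetilde\OO$. It suffices to show that the characteristic cycle of $\iota_*\cL$ is reduced on $\widetilde\OO$.

Choose a $K_\CC$-stable $\mathcal O_X$-coherent subsheaf that generates $\iota_*\cL$ over $\cD$. Its reflexive hull is a $K_\CC$-stable line bundle inside $\iota_*\cL$. For the good filtration generated by this line bundle, $\gr\iota_*\cL$ is locally a quotient of the structure sheaf of the scheme-theoretic preimage of $\fk^\perp$ in $T^*X$. On $\widetilde\OO$ this scheme is \'etale over $\OO\cap\fk^\perp$. The latter is the fixed scheme of an involution of $\OO$, so it is smooth.
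\end{proof}

\subsection{Endomorphisms}

\begin{lemma}\label{lem:loc}
The natural map $\cN=\cD\otimes_UM\to\Delta$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $M=\cI M$, we have $D\otimes_UM=M$, and so $\Gamma(\cN)=M$. Thus $\Gamma$ kills the kernel of the surjection $\cN\to\Delta$. The module $\cN$ is coherent and $\overline P_\CC$-equivariant, hence of finite length. If the kernel is nonzero, then $\cN$ has a quotient $\mathcal E$ with
\begin{equation}\label{eq:ext}
0\to\cS\to\mathcal E\to\Delta\to0,\qquad\cS\text{ simple},\quad\Gamma(\cS)=0.
\end{equation}
This sequence does not split, because $\mathcal E$ is generated by global sections.

For even $k\geq0$ the weight $k\nu$ is an algebraic character of $L$. Put $S_k=\Gamma(\cS(k\nu))$ and $M_k=\Gamma(\Delta(k\nu))$. Expand the class of $\cS$ in direct images from Schubert cells. This gives integers $a_u$, independent of $k$, such that
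$$\operatorname{ch}S_k=\sum_{u\in W/W_L}\frac{a_u\,e^{(k+1)u\nu}}{\prod_{\beta\in\fn}(e^{u\beta/2}-e^{-u\beta/2})}.$$
Evaluate at $-r\rho^\vee$ and let $r\to0^+$. Each denominator is $r^d$ times an even function of $r$ that is nonzero at $0$. The result is therefore
$$r^{-d}\big(c_0+(k+1)c_1r+O(r^2)\big),$$
with $c_0$ and $c_1$ independent of $k$. Since $S_0=0$, both constants vanish. The order of the pole at $r=0$ is the Gelfand--Kirillov dimension, so $\Dim S_k\leq d-2$ whenever $S_k\neq0$.

For large $k$ the weight $\lambda+k\nu$ is strictly dominant. Then $\Gamma$ is an equivalence, and $U(\fg)$ maps onto the global differential operators \cite{BB81,BoB82}. So \eqref{eq:ext} gives a nonsplit extension of the simple lowest weight modules $M_k$ and $S_k$. The duality of category $\mathcal O$ turns it into a nonsplit sequence
$$0\to M_k\to E\to S_k\to0.$$
Now $M_k$ is free of rank one over $U(\fn)$, and $\Ext^i_{U(\fn)}(S,U(\fn))=0$ for every finitely generated $S$ and all $i<d-\Dim S$ \cite[Chapter 2]{Bjo79}. Hence $E=M_k\oplus S'$ over $U(\fn)$. The $U(\fn)$-module $\fg S'$ is a quotient of $\fg\otimes S'$, so it has $\Dim<d$ and projects to zero in $M_k$. Thus $S'$ is $\fg$-stable, a contradiction.
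\end{proof}

\begin{proposition}\label{prop:end}
We have $\End_{\fg,K}(I)=\CC$.
\end{proposition}

\begin{proof}
We prove this for the contragredient $I^\vee$. It is the space of sections of a line bundle on the affine variety $O$, and it is a right $\cD(O)$-module. An endomorphism of $I^\vee$ is determined by its composition $\ell$ with evaluation at $o$. The functional $\ell$ is the image of the generator under a $U$-linear map $M\to(I^\vee)^*$. This map extends to $\cD(O)\otimes_UM$, which is $\Gamma(O,\Delta)$ by Lemma~\ref{lem:loc}. So the maximal ideal of $o$ annihilates $\ell$, and $\ell$ is a multiple of evaluation at $o$.
\end{proof}

\section{Weights and irreducibility}

We keep the assumptions $(*)$ and prove that $I$ is semisimple. Now $H=G^\vee$. In this section $\beta$ denotes a root of $H$, and its values are written $\beta(\lambda)$ and $\beta(\nu)$.

\subsection{The weight filtration as an exponential sum}

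The weight filtration of $\iota_*\cL$ is an increasing filtration by $\cD$-submodules with semisimple quotients $\cG_0,\cG_1,\ldots$ \cite{BB93,LV83}. Let $[\cG_k]$ be the sum of the $C_\gamma$ that correspond to the simple summands of $\cG_k$. The class $\overline m$ of $\iota_*\cL$ and the Verdier dual class $m$ of $\iota_!\cL$ are
$$\overline m=\sum_kv^k[\cG_k],\qquad m=\sum_kv^{-k}[\cG_k].$$

Reduce $(H,B^\vee,Q,\vartheta,e)$ modulo a prime. Take the prime so large that the Killing form is nondegenerate, the exponential maps of the unipotent subgroups below are defined, and the injectivity in Lemma~\ref{lem:inj} persists. Let $q$ run through the sufficiently divisible powers of this prime. As in \cite{LV83}, the trace of Frobenius sends an element of $\sM^\vee$, specialized at $v=\sqrt q$, to a $K^\vee(\FF_q)$-invariant function on $\cB(\FF_q)$. Under this map
$$(T_u\phi)(gz_0)=\sum_{z\in B^\vee uz_0}\phi(gz)\qquad(u\in W_H).$$
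All sums run over $\FF_q$-points. We write $\doteq$ for equality up to a factor $\pm v^c$, where the sign and $c$ are independent of $q$ and of the function involved.

Let $N^+$ and $N^-$ be the unipotent subgroups given by the roots with $\beta(\nu)>0$ and $\beta(\nu)<0$, and let $N_L$ be given by the negative roots of $L^\vee$. Fix a nontrivial additive character $\psi_0$ of $\FF_q$, and put $\psi(\exp Y)=\psi_0(\langle e,Y\rangle)$. This is a character of $N^-N_L$ that is trivial on $N^-$. Define
$$F_+(\phi)=\sum_{u\in N_L}\psi(u)\phi(uz_0),\qquad F_-(\phi)=\sum_{u\in N^-N_L}\psi(u)\phi(uz_0).$$

\begin{lemma}\label{lem:sums}
For $\phi\in\sM^\vee$ we have $F_+(\phi)\doteq\langle m,\phi\rangle$ and $F_-(\phi)\doteq\langle\overline m,\phi\rangle$.
\end{lemma}

\begin{proof}
Write $F_+=\langle f,\cdot\rangle$. We check the conditions of Lemma~\ref{lem:char} for $f$.

Let $s=s_\alpha\in W_L$ be a simple reflection. The function $u\mapsto((T_s+1)\phi)(uz_0)$ is right invariant under the root subgroup of $-\alpha$, on which $\psi$ is nontrivial. So $F_+\circ(T_s+1)=0$, which gives (a). The functional $F_+$ only sees orbits that meet $\cB_L=L^\vee z_0$. Their involutions lie in $W_L$, which gives (b). Orbits with trivial involution consist of $\vartheta$-fixed points, and the fixed points in $N_Lz_0$ form $(N_L\cap K^\vee)z_0$. This gives (c). It also shows that $F_+(\gamma_0^\vee)=|N_L\cap K^\vee|$, because $e$ is orthogonal to $\fk^\vee$. The first formula follows.

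The orbit of the base point of $H/L^\vee N^+$ under $K^\vee$ is closed. Its preimage in $\cB$ is the closed smooth subvariety $K^\vee\cB_L$, whose inclusion we call $i$. Let $C=C_{\gamma^\vee}$. By the first formula, $\langle m,C\rangle=\langle m,i^*C\rangle$. The class $i^*C$ is a combination of Kazhdan--Lusztig elements that are dual to parameters lying over $O$. The only such parameter among the composition factors of $\iota_!\cL$ is $\gamma_0$. Hence $\langle m,C\rangle$ is the coefficient of $C_{\gamma_0^\vee}$ in $i^*C$. Verdier duality inverts $v$ and exchanges $i^*$ with $i^!$, so
$$\langle\overline m,C\rangle=\langle m,i^!C\rangle\doteq F_+(i^!C).$$
By $K^\vee$-equivariance, the restriction of $i^!C$ to $\cB_L$ agrees with the $!$-restriction of $C$ to $\cB_L$, up to a fixed shift and Tate twist. The cocharacter $-2\nu$ of $T^\vee\subseteq K^\vee$ contracts the open set $N^-\cB_L\cong N^-\times\cB_L$ onto $\cB_L$. By the contraction principle (see \cite{Bra03}), the $!$-restriction equals the direct image with compact supports along $N^-$. Thus $(i^!C)(z)\doteq\sum_{n\in N^-}C(nz)$ for $z\in\cB_L$, which proves the second formula.
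\end{proof}

\subsection{A symmetry of the exponential sums}

For $r\in\RR$ put $\lambda_r=\lambda+r\nu$. Let $R_r$ be the unipotent subgroup whose roots satisfy $\beta(\lambda)<0$ and $\beta(\lambda_r)<0$. The formula for $\psi$ defines a character of $R_0$, and $R_r\subseteq R_0$. For $r\ll0$ and $r\gg0$ these groups are
$$R_{-\infty}=N_L(N^+\cap R_0)\qquad\text{and}\qquad R_\infty=N_L(N^-\cap R_0).$$
Let $\phi$ be a $K^\vee(\FF_q)$-invariant function on $(H/Q)(\FF_q)$, which we also view as a function on $\cB(\FF_q)$. Put
$$S_r(\phi)=\sum_{u\in R_r}\psi(u)\phi(uz_\lambda).$$

\begin{lemma}\label{lem:ends}
We have $F_+(T_w\phi)=S_{-\infty}(\phi)$ and $F_-(T_w\phi)\doteq S_\infty(\phi)$.
\end{lemma}

\begin{proof}
As $w$ is shortest, $B^\vee wz_0$ maps bijectively onto $B^\vee z_\lambda=(N^+\cap R_0)z_\lambda$. This gives the first formula, and also
$$F_-(T_w\phi)=\sum_{z\in B^\vee z_\lambda}\ \sum_{u\in N^-N_L}\psi(u)\phi(uz).$$
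The orbit $N^-N_Lz$ contains a unique $T^\vee$-fixed point, which corresponds to some $\lambda'\in W_H\lambda$. This point lies below $z_\lambda$ in the Bruhat order. So $\lambda'-\lambda$ is a sum of positive roots of $G$, and $\langle\lambda'-\lambda,\nu\rangle\geq0$.

Suppose that the inner sum is nonzero. Then $\psi$ is trivial on the stabilizer of the fixed point, which forces $\alpha(\lambda')\geq1=\alpha(\lambda)$ for every simple root $\alpha$ of $L^\vee$. Hence $\langle\lambda'-\lambda,\rho_L\rangle\geq0$. Adding the two inequalities gives $\langle\lambda',\lambda\rangle\geq|\lambda|^2$, so $\lambda'=\lambda$. Opposite Schubert cells through $z_\lambda$ meet only in that point. Thus only $z=z_\lambda$ contributes, and its contribution is $|N^-N_L\cap Q|\,S_\infty(\phi)$.
\end{proof}

\begin{lemma}\label{lem:exchange}
We have $S_{-\infty}(\phi)\doteq S_\infty(\phi)$.
\end{lemma}

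\begin{proof}
The group $R_r$ changes at finitely many values of $r$, all nonzero. Fix such a value $r$. Let $Z$ be the unipotent subgroup whose roots satisfy $\beta(\lambda)<0$ and $\beta(\lambda_r)=0$. If $r'$ is slightly farther from $0$ than $r$, then $R_{r'}=R_r$. If $r'$ is slightly closer to $0$, then $R_{r'}=ZR_r$. It suffices to show in the second case that
\begin{equation}\label{eq:step}
S_{r'}(\phi)=|Z\cap K^\vee|\,S_r(\phi).
\end{equation}

Let $R'$ be the unipotent subgroup obtained from $R_r$ by adding all roots with $\beta(\lambda_r)\leq-1$. It is normalized by $Z$, and $R'=R_r(R'\cap Q)$. A root space pairs nontrivially with $e$ only if $\beta(\lambda)=\beta(\lambda_r)=-1$. No such root is a sum of two roots of $R'$. So $\psi$ is a character of $R'$, and it is trivial on $R'\cap Q$. It is also trivial on $Z$. Hence
$$S_{r'}(\phi)=\sum_{u\in Z}S(u),\qquad\text{where}\quad S(u)=\frac1{|R'\cap Q|}\sum_{g\in R'}\psi(g)\phi(ugz_\lambda).$$
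If $u\in K^\vee$, then $S(u)=S_r(\phi)$.

Suppose that $S(u)\neq0$, and let $Y\in\fk^\vee$ have $\lambda_r$-eigenvalue $-1$. Substitute $u^{-1}\exp(Y)ug$ for $g$ and use the invariance of $\phi$. This gives $\psi_0(\langle\Ad(u)e,Y\rangle)=1$ for all such $Y$. Since $\Ad(u)e$ has $\lambda_r$-eigenvalue $1$, it must lie in $\fs$. As $e\in\fs$, this means that $\Ad(\vartheta u)e=\Ad(u)e$. The element $(\vartheta u)^{-1}u\in Z$ therefore centralizes $e$, and $\vartheta$ inverts it. Its logarithm lies in $\fs\cap\fh_{<0}$ and commutes with $e$, so it vanishes by Lemma~\ref{lem:inj}. Thus $u\in K^\vee$, which proves \eqref{eq:step}.
\end{proof}

\begin{proposition}\label{prop:mean}
There is a number $c$ such that $\sum_k(k-c)[\Gamma(\cG_k)]=0$ in the Grothendieck group of Harish-Chandra modules, tensored with $\mathbb Q$.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:sums}, \ref{lem:ends} and \ref{lem:exchange} give a sign and a number $c\in\frac12\ZZ$ such that
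$$\langle\overline m,T_wC_{\gamma^\vee}\rangle=\pm v^{2c}\langle m,T_wC_{\gamma^\vee}\rangle\qquad\text{for all }\gamma\in\sB_\lambda.$$
This holds for infinitely many values of $v$, hence as an identity of Laurent polynomials. The sign is $+$, because at $v=1$ we have $\overline m=m$ and $\Theta(m)\neq0$.

The element $\overline m-v^{2c}m$ vanishes at $v=1$, and its derivative there is $f=2\sum_k(k-c)[\cG_k]$. Differentiating the identity at $v=1$ gives $\langle f,T_wC_{\gamma^\vee}\rangle=0$ for all $\gamma\in\sB_\lambda$. So $\Theta(f)=0$ by \eqref{eq:coh}. Finally, $\Theta([\cG_k])=[\Gamma(\cG_k)]$ by Lemma~\ref{lem:exact}.
\end{proof}

\subsection{Irreducibility}

\begin{theorem}\label{thm:irr}
For arbitrary $G$ and $P$, if $\chi$ is relatively regular and not critical then $\pi_\chi$ is irreducible.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:integral} we may assume that $\lambda$ is integral. It suffices to prove irreducibility for the simply connected cover of the derived group, and hence for each of its simple factors. Then $\nu$ is real, and relative regularity lets us choose $P$ so that $(*)$ holds.

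The module $I$ is filtered by the semisimple $D$-modules $\Gamma(\cG_k)$. Let $k_1$ be the largest index with $\Gamma(\cG_{k_1})\neq0$, and let $E$ be a simple summand of this module. It is a quotient of $I$, so it is faithful by Lemma~\ref{lem:exact}, and hence simple over $U$. By Proposition~\ref{prop:mult} it occurs exactly once in $I$. The coefficient of $[E]$ in Proposition~\ref{prop:mean} is therefore $k_1-c$, so $c=k_1$.

All remaining nonzero terms in that identity have $k-c<0$, so they cannot cancel. Hence $I=\Gamma(\cG_{k_1})$ is a direct sum of simple $U$-modules. These are $(\fg,K)$-modules, since $K$ is connected. By Proposition~\ref{prop:end} there is only one summand.
\end{proof}

\begin{remark}
Proposition~\ref{prop:integral} compares lengths for all $\chi$, so it also decides some cases with $t=0$. For the Heisenberg parabolic subgroup of $G_{2(2)}$ at $t=0$, the group $G'$ has type $A_1+A_1$, and one obtains the irreducible spherical principal series of $\SL(2,\RR)$ with parameter $0$. Together with Corollary~\ref{corB}, this recovers all of \cite[Theorem A]{FHWZ26}.
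\end{remark}

\appendix

\section{The principal $\SL_2$ on dual nilradicals}\label{appendix}

We list the multisets $\Sigma$; see also \cite{GHL21}. In type $A$, with blocks of sizes $k$ and $l$, we have $\fn^\vee=\fn_1^\vee=V_k\otimes V_l$. If $G$ has type $B$, $C$ or $D$, and $L$ has factors $A_{k-1}$ and $B_l$, $C_l$ or $D_l$, then
$$
\begin{array}{c|ccc}
 &B&C&D\\\hline
\fn_1^\vee&V_k\otimes V_{2l}&V_k\otimes V_{2l+1}&V_k\otimes(V_{2l-1}\oplus V_1)\\
\fn_2^\vee&S^2V_k&\Lambda^2V_k&\Lambda^2V_k
\end{array}
$$
For $l=0$ in types $B$ and $D$, the first row is absent and the second row has level $1$.

In the exceptional types each $\fn_j^\vee$ is an irreducible $L^\vee$-module, and its restriction to the principal $\SL_2$ is given below. The entries are the dimensions $n$, and exponents denote multiplicities. The subgroup $P_i$ corresponds to the $i$-th fundamental weight of $G$ in Bourbaki's numbering.

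{\footnotesize
$$
\begin{array}{ll|l|l|l|l|l|l}
 & &j=1&j=2&j=3&j=4&j=5&j=6\\\hline
G_2&P_1&4&1&&&&\\
 &P_2&2&1&2&&&\\\hline
F_4&P_1&7,1&7&&&&\\
 &P_2&4,2&5,3,1&2&3&&\\
 &P_3&6,4,2&5,1&2&&&\\
 &P_4&10,4&1&&&&\\\hline
E_6&P_1,P_6&11,5&&&&&\\
 &P_2&10,6,4&1&&&&\\
 &P_3,P_5&8,6,4,2&5&&&&\\
 &P_4&6,4^2,2^2&5,3,1&2&&&\\\hline
E_7&P_1&16,10,6&1&&&&\\
 &P_2&13,9,7,5,1&7&&&&\\
 &P_3&10,8,6,4,2&9,5,1&2&&&\\
 &P_4&7,5^2,3^2,1&7,5,3^2&5,3&3&&\\
 &P_5&9,7,5^2,3,1&7,5,3&5&&&\\
 &P_6&12,10,6,4&9,1&&&&\\
 &P_7&17,9,1&&&&&\\\hline
E_8&P_1&22,16,12,10,4&13,1&&&&\\
 &P_2&16,12,10,8,6,4&13,9,5,1&8&&&\\
 &P_3&12,10,8,6,4,2&13,9,7,5,1&8,6&7&&\\
 &P_4&8,6^2,4^2,2&9,7,5^2,3,1&8,6,4,2&7,5,3&4,2&5\\
 &P_5&10,8,6^2,4^2,2&9,7,5^2,3,1&8,6,4,2&7,3&4&\\
 &P_6&13,11,9,7,5,3&11,9,7,3&11,5&3&&\\
 &P_7&18,16,10,8,2&17,9,1&2&&&\\
 &P_8&28,18,10&1&&&&
\end{array}
$$
}

Inspection of the two tables gives the following.

\begin{lemma}\label{lem:table}
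Let $P$ be maximal.
\begin{enumerate}
\item Every $(j,n)\in\Sigma$ satisfies $j\leq n+1$, except the pair $(5,2)$ for $(E_8,P_4)$.
\item If some pair in $\Sigma$ has $j\geq n+1$, then some pair in $\Sigma$ has $j=n+1$ with $j$ even.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:nonab}
Let $\fg$ be simple. Suppose that the stabilizer in the adjoint group of a Richardson element for $L$ has nonabelian component group. Then $L$ is maximal in a Levi subgroup $L'$ whose multiset $\Sigma$ contains $(2,1)$ and a pair $(1,n)$ with $n$ even.
\end{lemma}

\begin{proof}
The component groups are abelian in the classical types. By the tables in \cite[Section 8.4]{CM93} and \cite{dGE09}, the remaining cases are as follows. The last column gives the inclusions $L\subset L'$.
$$
\begin{array}{l|l|l}
G&\OO&L\subset L'\\\hline
G_2&G_2(a_1)&A_1\subset G_2,\quad\widetilde A_1\subset G_2\\
F_4&F_4(a_3)&B_2\subset B_3,\quad A_2+\widetilde A_1\subset F_4,\quad\widetilde A_2+A_1\subset F_4\\
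E_6&D_4(a_1)&A_3+A_1\subset D_5,\quad2A_2+A_1\subset E_6\\
E_7&E_7(a_5)&(A_3+A_1)'\subset D_5,\quad2A_2+A_1\subset E_6\\
 &D_4(a_1)&A_5+A_1\subset E_7\\
E_8&E_8(b_5)&A_3+A_1\subset D_5,\quad2A_2+A_1\subset E_6\\
 &E_8(a_6)&A_3+2A_1\subset D_5+A_1,\quad2A_2+2A_1\subset E_6+A_1\\
 &E_8(b_6)&A_3+A_2+A_1\subset D_5+A_2\\
 &E_8(a_7)&A_5+A_1\subset E_6+A_1,\quad A_4+A_3\subset E_8\\
 &D_4(a_1)&E_6+A_1\subset E_8
\end{array}
$$
Simple factors common to $L$ and $L'$ do not affect $\Sigma$. In each case the required pairs appear in the preceding tables.
\end{proof}

\end{document}
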